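\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\spn}{span}

\title{Finding the Maximum-Level Vertices by Graham Scans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a set of $n$ distinct lines in the plane, any number of which may
be concurrent or parallel. Halperin, Har-Peled, Mehlhorn, Oh and Sharir showed
that all the vertices of maximum level in the arrangement of $L$ can be found
in $O(n\log n)$ time. We give a short, self-contained proof of this theorem.
Our algorithm sorts the lines by slope and then builds the levels from the top
down, running Graham's scan on intervals of the sorted list. It works on the
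degenerate input directly, with no perturbation, no general algorithm for the
$(\le k)$-level, and no case distinction on the shape of the upper envelope.

The analysis also shows that, if the envelope has a bounded edge, at most
$\log n+\log\log n+2$ lines pass above a maximum-level vertex. The earlier
bound was $2\log n$, and the new leading term is tight.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $L$ be a set of $n$ distinct lines in the plane, and let $\A(L)$ be their
arrangement. The \emph{level} of a vertex $v$ of $\A(L)$ counts the lines that
pass strictly below $v$. Exercise~8.13 of de Berg et al.~\cite{bcko} asks for
the maximum level of a vertex in $O(n\log n)$ time. In general position one
only has to look at the upper envelope. When many lines may share a point, all
the vertices of the envelope can have high degree, and a vertex further down
can have more lines below it.

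Halperin, Har-Peled, Mehlhorn, Oh and Sharir~\cite{hhmos} overcame this
difficulty. Their main result \cite[Theorem~3.1]{hhmos} is that \emph{all the
maximum-level vertices of $\A(L)$ can be found in $O(n\log n)$ time}. Their
proof, the only one we know of, first shows by a doubling argument that these
vertices lie in the top $O(\log n)$ levels. If the envelope has only one
vertex, suitable lines must be deleted for this to hold. They then perturb the
lines symbolically, construct the top levels with the algorithm of Everett,
Robert and van Kreveld~\cite{erk}, and undo the perturbation. The version of
that algorithm presented in~\cite{hhmos} relies in turn on dynamic convex
hulls, on Dey's bound for the $k$-level, and on optimal segment intersection.

We reprove their result (Theorem~\ref{thm:main} below) with sorting and
Graham's scan~\cite{graham} as the only tools. We keep the doubling argument,
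whose short proof is included, and replace the rest. The new observation is
that the part of a level that lies below one edge of the previous level is the
upper envelope of lines from a known \emph{interval of the slope order}. These
intervals are so short in total that we can afford to read each of them in
full.

Until the end of Section~\ref{sec:alg} we assume that no line is vertical, and
that the lines are not all parallel. Logarithms are to base $2$. Number the
lines $\ell_1,\dots,\ell_n$ by increasing slope, listing parallel lines from
top to bottom. For a vertex $v$, let $i_1<\dots<i_d$ be the indices of the
lines through $v$, where $d=d(v)\ge2$ is its \emph{degree}, and put
\[
  \spn(v):=i_d-i_1\ \ge\ d(v)-1 .
\]
Let $u(v)$, the \emph{upper level} of $v$, be the number of lines strictly
above $v$, and let $c(v):=u(v)+d(v)$. The level of $v$ is $n-c(v)$, so our task
is to minimize $c$. Put
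\[
  m:=\min_v c(v)-1
  \qquad\text{and}\qquad
  V_k:=\{v \mid u(v)<k\}.
\]
Then $1\le m<n$ and $\emptyset=V_0\subseteq V_1\subseteq\cdots$. The
maximum-level vertices are those with $c(v)=m+1$. Since $d(v)\ge2$, they all
belong to $V_m$.

After sorting, our algorithm computes $V_m$ in time
$O\bigl(n+\sum_{v\in V_m}\spn(v)\bigr)$. Its efficiency thus rests on the
following combinatorial bound.

\begin{theorem}\label{thm:span}
$\sum_{v\in V_m}\spn(v)\le n(4\log n+1)$.
\end{theorem}

The proof uses a sum of slope ranks as a potential. This is a classical device
for bounding the complexity of a level, going back to
Gusfield~\cite{gusfield}; see also Agarwal et al.~\cite{aacs}. Here it bounds a
running time. As a by-product, which the algorithm does not need, we sharpen
\cite[Theorem~1.1]{hhmos}.

\begin{theorem}\label{thm:upper}
Let $v$ be a maximum-level vertex. If the upper envelope has at least two
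vertices, then
\[
  u(v)\le\min\{2\log n,\ \log n+\log\log n+2\}.
\]
If it has a single vertex $o$, the same bound holds for the number of lines
that pass above $v$ and miss $o$.
\end{theorem}

The construction in \cite[Section~2.2]{hhmos} has $u(v)\ge\log n-O(1)$, so the
term $\log n$ cannot be improved. That paper also has a separate, slower
algorithm for lines that may coincide, and a bound on weighted levels that is
used to analyze it. We do not treat these two results.

Section~\ref{sec:levels} describes the top $m$ levels and proves the two
theorems above. Section~\ref{sec:alg} gives the algorithm.

\section{The structure of the top levels}\label{sec:levels}

For $1\le k\le n$, let $\Lambda_k$ be the graph of the function that maps $x$
to the $k$th largest of $\ell_1(x),\dots,\ell_n(x)$. Thus $\Lambda_1$ is the
upper envelope. The \emph{vertices} of $\Lambda_k$ are all the vertices of
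$\A(L)$ on it, whether or not it bends there. They cut it into relatively open
\emph{edges}, each lying on a unique line. We let $\Lambda_0$ consist of one
fictitious edge at $y=+\infty$.

The lines through a vertex $v$ reverse their vertical order at $v$. This gives
the following rule.
\begin{itemize}
\item[(R)] The levels through $v$ are $\Lambda_{u(v)+t}$, for $t=1,\dots,d$.
  Going from left to right, $\Lambda_{u(v)+t}$ enters $v$ along $\ell_{i_t}$
  and leaves it along $\ell_{i_{d+1-t}}$.
\end{itemize}
Every vertex has $c(v)>m$. Hence, \emph{for $k\le m$, the vertex set of
$\Lambda_k$ is exactly $V_k$}. In particular, each of these levels passes
through all the vertices of the levels above it.

\begin{lemma}\label{lem:piece}
Let $1\le k\le m$, let $e$ be an edge of $\Lambda_{k-1}$, and let $I$ be its
open $x$-range. Let $\gamma_e$ be the part of $\Lambda_k$ over $I$, and let its
first and last edges lie on $\ell_\alpha$ and $\ell_\beta$.
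\begin{itemize}
\item[(a)] Every vertex $v$ on $\gamma_e$ has $u(v)=k-1$, and $\gamma_e$ turns
  at $v$ from $\ell_{i_1}$ to $\ell_{i_d}$. Consequently,
  $\beta-\alpha=\sum_{v\in\gamma_e}\spn(v)$.
\item[(b)] Over $I$, the curve $\gamma_e$ is the upper envelope of those lines
  among $\ell_\alpha,\dots,\ell_\beta$ that pass strictly below $e$.
\end{itemize}
\end{lemma}

\begin{proof}
All of $V_{k-1}$ lies on $\Lambda_{k-1}$, so no vertex of $V_{k-1}$ lies over
$I$. A vertex on $\gamma_e$ is therefore in $V_k\setminus V_{k-1}$, and (a)
follows from (R) with $t=1$.

For the same reason, $\Lambda_1,\dots,\Lambda_{k-1}$ have no vertices over $I$.
They run there along $k-1$ fixed lines, and all the other lines pass strictly
below $e$. The upper envelope of these other lines over $I$ is $\gamma_e$. By
(a), the index of the supporting line increases along $\gamma_e$, so discarding
the lines with indices outside $[\alpha,\beta]$ does not change it.
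\end{proof}

The next lemma is the doubling argument of \cite[Lemma~2.2]{hhmos}.

\begin{lemma}\label{lem:double}
For $2\le k\le m$ we have $|V_k|-1\ge 2\,(|V_{k-1}|-1)$.
\end{lemma}

\begin{proof}
Let $e$ be one of the $|V_{k-1}|-1$ bounded edges of $\Lambda_{k-1}$. The curve
$\gamma_e$ has the same endpoints as $e$ and lies strictly below it. So it
bends somewhere, and contains a vertex of $V_k\setminus V_{k-1}$.
\end{proof}

\subsection{Upper bounds}

Let $j$ be the largest index in $\{0,\dots,m\}$ with $|V_j|\le1$, and put
$h:=m-j$. If $h\ge1$ then $|V_{j+1}|\ge2$, and Lemma~\ref{lem:double} gives
\begin{equation}\label{eq:h}
  2^{h-1}\le |V_m|-1<n^2/2 .
\end{equation}
Thus $h<2\log n$, which also holds when $h=0$.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Sweep a vertical line from left to right. Let $\Phi$ be the sum of the indices
of the $h$ lines that currently support $\Lambda_{j+1},\dots,\Lambda_m$, so
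that $0\le\Phi\le hn$. The value of $\Phi$ changes only at vertices of $V_m$.
The sweep meets them one at a time, because they all lie on $\Lambda_m$.

Consider $v\in V_m\setminus V_j$, and put $t:=m-u(v)$. Since
$j\le u(v)<m<c(v)$, we have $1\le t\le d-1$, and $\Phi$ counts exactly the top
$t$ of the $d$ levels through $v$. By (R), $\Phi$ increases at $v$ by
\[
  (i_{d-t+1}+\dots+i_d)-(i_1+\dots+i_t)
  =(i_d-i_1)+\sum_{s=2}^{t}\bigl(i_{s+(d-1-t)}-i_s\bigr)\ \ge\ \spn(v).
\]
At the vertex of $V_j$, if there is one, $\Phi$ drops by at most $hn$. The net
increase over the whole sweep is at most $hn$. Therefore
\begin{equation}\label{eq:span}
  \sum_{v\in V_m\setminus V_j}\spn(v)\le 2hn<4n\log n .
\end{equation}
The vertex of $V_j$ adds less than $n$ to this sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If the envelope has at least two vertices, then $j=0$ and $u(v)\le m-1=h-1$.
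Otherwise $j\ge1$, and each of $\Lambda_1,\dots,\Lambda_j$ consists of two rays
from $o$. No line passes above $o$, so we may assume that $v\ne o$. Then
$j\le u(v)\le m-1$, and the $j$ highest lines above $v$ contain $o$, which
leaves at most $h-1$ others.

In both cases $h\ge1$, and it suffices to bound $h-1$. We know that
$h<2\log n$. Moreover, every span is at least $1$, so \eqref{eq:h} and
\eqref{eq:span} give $2^{h-1}\le|V_m\setminus V_j|<4n\log n$.
\end{proof}

\section{The algorithm}\label{sec:alg}

Recall that Graham's scan finds the upper envelope of a list of lines, sorted
by increasing slope, in linear time. It keeps only the highest line of each
slope, and pushes these lines on a stack in order. Before each push, it pops
the stack as long as the two top lines meet on or below the new line.

\paragraph{Constructing the levels.}
We first sort the lines from top to bottom at $x=-\infty$, which gives the
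order $\ell_1,\dots,\ell_n$, and also at $x=+\infty$. The two unbounded edges
of $\Lambda_k$ lie on the $k$th lines of these two orders.

A level is stored as the left-to-right list of its edges and vertices. With
each vertex $v$ we keep a record, created once, that holds $u(v)$ and the array
$i_1,\dots,i_d$. Round $k=1,2,\dots$ obtains $\Lambda_k$ from $\Lambda_{k-1}$
by replacing each edge $e$ with $\gamma_e$, as follows.
\begin{enumerate}
\item Find $\alpha$ and $\beta$. At an endpoint of $e$, read the index from the
  record of that vertex, using (R). At an unbounded end of $e$, read it from
  the order at infinity.
\item Among $\ell_\alpha,\dots,\ell_\beta$, select the lines that pass strictly
  below $e$. No line crosses $e$, so it suffices to test at one point of $e$.
  Run Graham's scan on the selected lines, and let $\gamma_e$ be the part of
  their envelope over the $x$-range of $e$.
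\item For each breakpoint $v$ of $\gamma_e$, where it turns from $\ell_p$ to
  $\ell_q$, say, set $u(v):=k-1$. List the lines through $v$ by testing each of
  $\ell_p,\dots,\ell_q$.
\end{enumerate}
At the end of the round, if some vertices of $\Lambda_k$ have $c(v)=k+1$, we
report all of them and stop.

\paragraph{Correctness.}
By induction, each round $k\le m$ computes $\Lambda_k$ and the records of all
the vertices of $V_k$. Indeed, the endpoints of $e$ lie on $\Lambda_k$, so (R)
applies in Step~1. Step~2 is justified by Lemma~\ref{lem:piece}(b). By
Lemma~\ref{lem:piece}(a), Step~3 finds every new vertex and every line through
it.

Since $\min_v c(v)=m+1$, the algorithm does not stop before round $m$. In round
$m$ it reports the vertices of $V_m$ with $c(v)=m+1$, and these are all the
maximum-level vertices.

\paragraph{Running time.}
Steps 1--3 take $O(1+\beta-\alpha)$ time for one edge. Each $v\in V_m$ lies on
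exactly one of the open curves $\gamma_e$, constructed in round $u(v)+1$. So,
by Lemma~\ref{lem:piece}(a), the terms $\beta-\alpha$ of all the rounds add up
to $\sum_{v\in V_m}\spn(v)$.

The rest of the work in round $k$, including the constant cost per edge and the
stopping test, is $O(1+|V_k|)$. There are $m<n$ rounds, and a vertex $v\in V_m$
belongs to
\[
  m-u(v)\le d(v)-1\le\spn(v)
\]
of the sets $V_1,\dots,V_m$. The total time after sorting is therefore
$O\bigl(n+\sum_{v\in V_m}\spn(v)\bigr)$, which is $O(n\log n)$ by
Theorem~\ref{thm:span}.

\paragraph{Vertical lines.}
It remains to remove the assumptions made in Section~\ref{sec:intro}. If all
the lines are parallel, there is no vertex to report. Otherwise, let $L'$ be
the set of nonvertical lines and let $E$ be its upper envelope. As
in~\cite{hhmos}, a vertical line creates vertices but does not count towards
any level. We locate the vertical lines among the vertices of $E$ by sorting.

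If some vertical lines cross $E$ in the interior of an edge, these crossings
are the answer: they have level $|L'|-1$, and every other vertex has at least
two lines of $L'$ through or above it. If there is no such crossing, then each
vertex of $\A(L)$ that is not a vertex of $\A(L')$ lies directly below a vertex
of $E$, whose level is strictly larger. The answer for $L$ is then the answer
for $L'$.

This proves the result of Halperin et al.

\begin{theorem}\label{thm:main}
Given any $n$ distinct lines in the plane, one can report every vertex of
maximum level in their arrangement in $O(n\log n)$ deterministic time.
\end{theorem}

\end{document}
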